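\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\OO{\mathcal O}
\def\CM{\mathcal C}
\def\SL{\mathrm{SL}(2,\C)}
\def\pp{\mathbf p}

\begin{document}

\title[Lam\'e connections of arbitrary rank]{Isomonodromic deformation of Lam\'e connections of arbitrary rank, permanent collisions and Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lam\'e connection of rank $n$ is a logarithmic connection of degree zero on an elliptic curve, with one pole, whose residue differs from a scalar by a matrix of rank at most one. For irreducible connections of rank $2$, Loray showed that the underlying bundle is generically semistable along the isomonodromic deformation, and that its Tu invariant solves the Painlev\'e VI equation. We determine the variation of the bundle in every rank, with no genericity assumption. From rank $3$ on, points of the Tu invariant can coincide during the whole deformation, and the known description by Calogero--Moser particles does not apply. We prove that their multiplicities are triangular numbers, give necessary and sufficient equations for their motion, and compute the bundle up to isomorphism. For any other class of residues, the Tu invariant satisfies no second order equation. With an arbitrary residue, generic semistability holds for irreducible connections up to rank $5$ and fails in rank $6$.
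\end{abstract}

\maketitle
\tableofcontents

\section*{Motivations}

The classical Lam\'e equation is the case $l=1$ of
\begin{equation}\label{E:Lame}
\frac{d^2y}{dx^2}=\Big(B+2\sum_{j=1}^l m_j\,\wp(x-q_j)\Big)y .
\end{equation}
By Duistermaat and Gr\"unbaum \cite{DG} (see also \cite{AMM}), its solutions are meromorphic for all values of $B$ exactly when each $m_j$ is a triangular number $k_j(k_j+1)/2$ and the first $k_j$ odd coefficients in the Laurent expansion of the potential at $q_j$ vanish. A time dependent version of these conditions will answer the following question: {\it which families of vector bundles underlie the isomonodromic deformations of a connection with one pole on an elliptic curve?}

Loray \cite{Loray} raised this question in relation with the Riemann--Hilbert problem, and answered it for irreducible $\mathrm{sl}(2,\C)$-connections. In that case the bundle is generically of the form $L\oplus L^{-1}$ with $L\not\simeq L^{-1}$, and $L$ moves according to the Painlev\'e VI equation. In higher rank, Levin and Olshanetsky \cite{LO} and Takasaki \cite{Takasaki} start from a sum of pairwise distinct line bundles of degree zero, and find that these move like Calogero--Moser particles.

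To deduce an analogue of Loray's theorem, one would need every irreducible connection to reach such a bundle after a small deformation. This is false, for two reasons. The bundle may stay unstable for all time. It may also stay semistable while several of its line bundles remain equal; we call this a {\it permanent collision}. For example, there are irreducible connections of rank $3$ whose bundle is indecomposable along the entire deformation. For the residues of Calogero--Moser type, we show that the first phenomenon does not occur and we give the exact conditions for the second one.

\section{Result}

For $\tau$ in the upper half-plane $\HH$, let $X_\tau=\C/(\Z+\tau\Z)$, with origin $o$ and Weierstrass function $\wp$. By a {\bf connection} on $X_\tau$ we mean a holomorphic vector bundle $E$ of degree zero with a logarithmic connection $\nabla$ having no pole outside $o$. Near $o$ we write $\nabla=d-(R/z+\text{holomorphic})\,dz$. The {\bf residue} $R$ has trace $\deg E=0$. We call $(E,\nabla)$ a {\bf Lam\'e connection} with {\bf exponent} $\vartheta$ if
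$$\rank\Big(R-\frac{\vartheta}{2}I\Big)\le1 .$$
Every connection of rank $2$ is of this type. The trace free ones are the Lam\'e connections of \cite{Loray}, with the same exponent.

Put $L_q=\OO([q]-[o])$, and let $F_r$ be the indecomposable bundle of rank $r$ which is an iterated extension of $\OO$. By Atiyah \cite{Atiyah}, a semistable bundle of degree zero is a sum $E=\bigoplus L_{q_a}\otimes F_{r_a}$. Its {\bf Tu invariant} \cite{Tu} is the divisor $\lambda(E)=\sum r_a[q_a]$. For $k\ge0$ we set
$$U_k=F_{2k-1}\oplus F_{2k-5}\oplus F_{2k-9}\oplus\cdots,$$
keeping the positive indices only. This bundle has rank $k(k+1)/2$.

The {\bf isomonodromic deformation} $(E_\tau,\nabla_\tau)_{\tau\in\HH}$ of a connection is the family induced by its flat logarithmic extension to the universal curve (see section \ref{S:Flat}). A dot denotes $2\pi i\,d/d\tau$.

\begin{thm}\label{T:Main}
Consider Lam\'e connections of rank $n$ and exponent $\vartheta\neq0$.
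\begin{enumerate}
\item Along an isomonodromic deformation, $E_\tau$ is semistable either for all $\tau$ or for none. The first case holds when the connection is irreducible. In the first case, $\lambda(E_\tau)$ is holomorphic on $\HH$.
\item Let $q_1,\dots,q_l$ be holomorphic functions on a disc $\Delta\subset\HH$, defining distinct points of $X_\tau$ for each $\tau\in\Delta$, and let $m_1,\dots,m_l$ be positive integers with sum $n$. There is an isomonodromic deformation with $\lambda(E_\tau)=\sum m_j[q_j]$ on $\Delta$ if, and only if, for every $j$,
\begin{gather}
m_j=\frac{k_j(k_j+1)}{2}\quad\text{for some integer }k_j\ge1,\label{E:Tri}\\
\ddot q_j=\frac{\vartheta^2}{4}\sum_{i\neq j}m_i\,\wp'(q_j-q_i),\label{E:Newton}\\
\sum_{i\ne j}m_i\,\wp^{(2a+1)}(q_j-q_i)=0\quad\text{for }1\le a\le k_j-1 .\label{E:Locus}
\end{gather}
\item This deformation is unique up to isomorphism, and
$$E_\tau\simeq\bigoplus_{j=1}^l L_{q_j(\tau)}\otimes U_{k_j}\qquad\text{for all }\tau\in\Delta .$$
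\end{enumerate}
\end{thm}

Outside a discrete subset of $\HH$, a holomorphic family of divisors is locally of the form considered in part (2). The theorem thus covers every deformation, reducible or not, for which the Tu invariant is defined. The case $\vartheta=0$ is elementary and is treated in Remark \ref{R:Zero}.

When all $m_j=1$, the conditions reduce to the non autonomous Calogero--Moser system, whose isomonodromic meaning is known \cite{LO,Takasaki}; see also \cite{Alameddine}, and \cite{Kawai} for $n=2$. Phase spaces which allow collisions were constructed by Wilson \cite{Wilson} in the rational case and by Ben-Zvi and Nevins \cite{BN} in the elliptic one. What is new here, to our knowledge, is the determination of the deformations which never leave the collision locus: the conditions (\ref{E:Tri})--(\ref{E:Locus}), their sufficiency, and part (3).

Our method is to write the deformation as a second order equation for a matrix, which stays regular when eigenvalues collide. Each multiple point then gives a curve in Wilson's Calogero--Moser space. By rescaling, we show that this curve is constant and equal to a fixed point of the natural $\SL$-action. Triangular numbers are the sizes for which such a point exists, and conditions (\ref{E:Locus}) are read on its tangent space.

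Write $X_\tau$ in Legendre form $y^2=x(x-1)(x-t)$, with $2$-torsion points $\omega_0,\omega_1,\omega_t$ and $\omega_\infty=o$. We use the parameters $\kappa_i$ of \cite{Loray} for the Painlev\'e VI equation.

\begin{cor}\label{C:PVI}
Let $\vartheta\ne0$, let $k_0,k_1,k_t,k_\infty\ge0$ be integers, and let $q(\tau)$ be a holomorphic germ avoiding the $2$-torsion points. The bundles
$$E_\tau=L_q\oplus L_{-q}\oplus\bigoplus_{i=0,1,t,\infty}L_{\omega_i}\otimes U_{k_i}$$
underlie an isomonodromic deformation of Lam\'e connections with exponent $\vartheta$ if, and only if, $t\mapsto x(q)$ solves the Painlev\'e VI equation with parameters
$$\kappa_i=(2k_i+1)\frac{\vartheta}{4},\qquad i=0,1,t,\infty .$$
\end{cor}

Since $2$ is not triangular, every semistable trace free deformation of rank $2$ is generically of this form, with all $k_i=0$. This gives back the main theorem of \cite{Loray}. The configurations in the corollary are time dependent analogues of those of Treibich and Verdier \cite{TV}; for symmetric configurations in other Calogero--Painlev\'e systems, see \cite{BGS}. Taking $l=1$ and $q_1=0$ in Theorem \ref{T:Main}, we also get a deformation with $E_\tau\simeq U_k$ for all $\tau$. These connections are all irreducible when $\vartheta\notin\Q$ (section \ref{SS:Semistable}).

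Our second theorem says how much of Loray's statement survives for other residues.

\begin{thm}\label{T:Sharp}
\begin{enumerate}
\item Fix a conjugacy class in $\mathrm{sl}(n,\C)$ which is not of Lam\'e type. There are two isomonodromic deformations with residue in this class whose Tu invariants have, at some time, the same $1$-jet and different $2$-jets.
\item Along the isomonodromic deformation of an irreducible connection of rank $n\le5$, with any residue, $E_\tau$ is semistable outside a discrete subset of $\HH$.
\item For every even $n\ge6$, there is an irreducible trace free connection of rank $n$ such that $E_\tau$ is unstable for all $\tau$.
\end{enumerate}
\end{thm}

So the Lam\'e classes are exactly those for which the Tu invariant obeys a second order equation, and the bound $5$ is optimal. Generic semistability in rank $2$ is due to Heu \cite{Heu}. It was stated in \cite{BHH} for all ranks and all positive genera. Landesman and Litt \cite{LL} found counterexamples in genus at least $2$, and bounded the gaps between Harder--Narasimhan slopes by $1$. Part (2) refines their method, and part (3) gives counterexamples in genus one.

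Two questions remain open. We do not know whether, for an irreducible Lam\'e connection, a permanent collision is always a centre of symmetry of the Tu invariant, as it is in Corollary \ref{C:PVI}. We have also not settled generic semistability in odd rank $n\ge7$.

\section{Our main construction: a matrix equation}\label{S:Construction}

In this section the residue is arbitrary. The connection form below is a matrix version of the elliptic Knizhnik--Zamolodchikov--Bernard form \cite{CEE}. We set $s=\tau/(2\pi i)$, so that the dot is $d/ds$.

\medskip
{\bf Step 1: the Kronecker function.} Let $\theta$ be the odd Jacobi theta function, and
$$\Phi(z,w)=\frac{\theta'(0)\,\theta(w-z)}{\theta(z)\,\theta(w)} .$$
This function is $1$-periodic in $z$. It has residue $1$ at $z=0$ and residue $-1$ at $w=0$, and it satisfies the classical identities
$$\Phi(z+\tau,w)=e^{2\pi iw}\Phi(z,w),\qquad \Phi(z,w)\Phi(z,-w)=\wp(z)-\wp(w).$$
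Treating $w$ as a parameter, consider the $1$-forms in $(z,s)$
$$\phi(w)=\Phi\,dz-\partial_w\Phi\,ds,\qquad \eta(w)=-w\,\phi(w)-\frac{ds}{w}.$$
Their $ds$-coefficients are holomorphic at $z=0$. The form $\eta(w)$ is defined whenever $w$ is not a nonzero period, and $\eta(0)=dz$. Let $\varsigma(z,\tau)=(z+\tau,\tau)$. The first identity gives $\varsigma^*\phi(w)=e^{2\pi iw}\phi(w)$, hence
\begin{equation}\label{E:Eta}
\varsigma^*\eta(w)=e^{2\pi iw}\eta(w)+\frac{e^{2\pi iw}-1}{w}\,ds .
\end{equation}
Differentiating the second identity in $w$ gives
\begin{equation}\label{E:Wedge}
\phi(w)\wedge\phi(-w)=\wp'(w)\,ds\wedge dz .
\end{equation}

\medskip
{\bf Step 2: connections on one curve.} A matrix $Q$ is {\bf admissible} if no two of its eigenvalues differ by a nonzero period. Let $E_Q$ be the bundle whose sections satisfy
$$Y(z+1)=Y(z),\qquad Y(z+\tau)=e^{2\pi iQ}Y(z).$$
A Jordan block of size $r$ with eigenvalue $q$ gives $L_q\otimes F_r$. Hence every semistable bundle of degree zero is $E_Q$ for an admissible $Q$, whose eigenvalues are any chosen lifts of the distinct points of $\lambda(E)$.

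Let $\chi(z,w)=-w\Phi(z,w)$ be the $dz$-coefficient of $\eta(w)$. For admissible $Q$, the map
\begin{equation}\label{E:Iso}
\mathrm{gl}(n,\C)\longrightarrow H^0\big(X_\tau,\End(E_Q)\otimes\OO([o])\big),\qquad P\longmapsto\chi(z,\ad Q)P
\end{equation}
is an isomorphism. Indeed, it is injective because $\chi(z,\ad Q)$ is invertible for generic $z$. Its target has dimension $n^2$ by Riemann--Roch, the bundle being semistable of slope $1$. Since the multipliers of $E_Q$ are constant, the connections on $E_Q$ are exactly
$$\nabla_{Q,P}=d-\chi(z,\ad Q)P\,dz,\qquad\text{with residue}\quad R=[P,Q].$$

\medskip
{\bf Step 3: moving the curve.} Let $Q(s)$ be a holomorphic family of admissible matrices. The bundles $E_{Q(s)}$ form a bundle on the universal curve. Put
$$\Omega=\eta(\ad Q)\,\dot Q .$$
For $g=e^{2\pi iQ}$ we have $dg\,g^{-1}=\frac{e^{2\pi i\ad Q}-1}{\ad Q}\dot Q\,ds$. So (\ref{E:Eta}) reads $\varsigma^*\Omega=g\Omega g^{-1}+dg\,g^{-1}$. Therefore $d-\Omega$ is a logarithmic connection on the universal curve, and it induces $\nabla_{Q,\dot Q}$ on the fibres.

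Write $d\Omega-\Omega\wedge\Omega=\Theta\,ds\wedge dz$. On each fibre, $\Theta$ is a section of $\End(E_Q)$ with at most a simple pole at $o$. It is the sum of $\chi(z,\ad Q)\ddot Q$ and of terms which depend on the family only through $Q$ and $\dot Q$. By (\ref{E:Iso}),
$$\Theta=\chi(z,\ad Q)\big(\ddot Q-G(Q,\dot Q,\tau)\big),$$
where $G$ is independent of $z$, holomorphic for admissible $Q$, and equivariant under conjugation.

\begin{prop}\label{P:Matrix}
Near $\tau_0$, the isomonodromic deformation of $(E_{Q_0},\nabla_{Q_0,P_0})$ is $(E_Q,\nabla_{Q,\dot Q})$, where $Q$ solves
\begin{equation}\label{E:Matrix}
\ddot Q=G(Q,\dot Q,\tau)
\end{equation}
with initial data $(Q_0,P_0)$. Where the eigenvalues $x_1,\dots,x_n$ of $Q$ are simple, they satisfy
\begin{equation}\label{E:Spin}
\dot x_a=P_{aa},\qquad \ddot x_a=\sum_{b\ne a}R_{ab}R_{ba}\,\wp'(x_a-x_b),
\end{equation}
where $P=\dot Q$ and $R=[P,Q]$ are written in an eigenbasis of $Q$.
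\end{prop}

Equation (\ref{E:Spin}) is part of the spin Calogero--Moser system of \cite{LO,Takasaki}.

\begin{proof}
Equation (\ref{E:Matrix}) says that $d-\Omega$ is flat, and the flat extension is unique. For (\ref{E:Spin}), pass to a holomorphic eigenbasis of $Q(s)$. This adds to $\Omega$ a term $B(s)\,ds$, and $P_{aa}=\dot x_a$. Thus $\Omega_{aa}=\dot x_a\,dz+B_{aa}\,ds$. For $a\ne b$ we have $R_{ab}=-(x_a-x_b)P_{ab}$, so $\Omega_{ab}-R_{ab}\,\phi(x_a-x_b)$ is a multiple of $ds$ independent of $z$. It is multiplied by $e^{2\pi i(x_a-x_b)}\ne1$ under $\varsigma$, so it vanishes. Now use $d\Omega_{aa}=\sum_b\Omega_{ab}\wedge\Omega_{ba}$ and (\ref{E:Wedge}).
\end{proof}

\section{The geometry of Calogero--Moser spaces}

\subsection{Definition}
Fix $c\ne0$. The {\bf Calogero--Moser space} $\CM_m$ is the quotient by $\mathrm{GL}(m,\C)$ of the variety of quadruples $(Q,P,u,v)$ such that
\begin{equation}\label{E:Moment}
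[P,Q]+uv=cI .
\end{equation}
Here $Q,P$ are $m\times m$ matrices, $u$ is a column and $v$ is a row. Equivalently, $\CM_m$ is the space of conjugacy classes of pairs $(Q,P)$ with $\rank([P,Q]-cI)=1$. We use the following known facts.
\begin{itemize}
\item The action on quadruples is free, and $\CM_m$ is a smooth irreducible affine variety of dimension $2m$, with symplectic form $\tr(dP\wedge dQ)$. The set where $Q$ has simple eigenvalues $x_a$ is dense, and $(x_a,P_{aa})$ are local coordinates on it \cite[\S1]{Wilson}.
\item The map $\Upsilon:\CM_m\to\C^m\times\C^m$ given by the characteristic polynomials of $Q$ and $P$ is finite \cite[\S4 and \S11]{EG}.
\end{itemize}
The group $\SL$ acts on $\CM_m$ by linear substitutions in $(Q,P)$. We shall need the torus $\delta_\epsilon(Q,P)=(\epsilon^{-1}Q,\epsilon P)$ and the vector fields
$$Z=(P,0),\qquad Z_a=(0,Q^a)\quad(a\ge0).$$
The $Z_a$ commute with each other, and $Z_a$ is a nonzero multiple of the Hamiltonian field of $\tr Q^{a+1}$. The binary forms
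$$T_d=\tr(\alpha Q+\beta P)^d\qquad(d\ge1)$$
define equivariant maps from $\CM_m$ to the irreducible representations $\Sym^d\C^2$. The fields $Z$ and $Z_1$ act on them by $\alpha\partial_\beta$ and $\beta\partial_\alpha$.

\begin{lem}\label{L:Generate}
The coefficients of the forms $T_d$ generate the ring $\C[\CM_m]$.
\end{lem}

\begin{proof}
This is standard. The ring is generated by the traces of words $W$ in $Q$ and $P$. We show by induction on the length that $\tr W$ and $vWu$ lie in the subring generated by the coefficients. By (\ref{E:Moment}), exchanging two adjacent letters changes these functions by polynomials in the functions attached to shorter words. So we may symmetrize $W$. It remains to note that $v(\alpha Q+\beta P)^du=cT_d$, because $\tr([P,Q](\alpha Q+\beta P)^d)=0$.
\end{proof}

\subsection{The fixed point}

\begin{prop}\label{P:Fixed}
The group $\SL$ has a fixed point in $\CM_m$ if, and only if, $m=k(k+1)/2$ for an integer $k\ge1$. This point $\pp_k$ is unique. At $\pp_k$:
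\begin{enumerate}
\item $Q$ is nilpotent, with Jordan blocks of sizes $2k-1,\,2k-5,\,2k-9,\dots$;
\item the map $T=(T_1,T_3,\dots,T_{2k-1})$ is a local biholomorphism;
\item $Z_a(\pp_k)\ne0$ if, and only if, $a\in\{0,2,\dots,2k-2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
At a fixed point the forms $T_d$ are invariant, hence zero. Uniqueness follows from Lemma \ref{L:Generate}.

Suppose that the class of $(Q,P,u,v)$ is fixed. Since $\mathrm{GL}(m,\C)$ acts freely, the substitutions in $(Q,P)$ are induced by a representation of $\SL$ on $\C^m$ which fixes $u$ and $v$. Let $V_i$ be the span of the vectors $Wu$, for words $W$ of length at most $i$. By (\ref{E:Moment}), the class of $Wu$ in $V_i/V_{i-1}$ does not depend on the order of the letters. So $V_i/V_{i-1}$ is a quotient of $\Sym^i\C^2$, and has dimension $i+1$ or $0$. In the second case the sequence stops growing. Its union is $\C^m$, since $[P,Q]=cI$ on the quotient and a commutator has trace zero. Hence $m=1+2+\dots+k$.

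Conversely, let $m=k(k+1)/2$ and $M=\C[x,y]/(x,y)^k$. Put
$$b_i=c\Big(\frac{m}{i(i+1)}-\frac12\Big)\quad(1\le i\le k),\qquad b_0=0 .$$
For $f$ homogeneous of degree $i<k$, define
$$Qf=xf+b_i\,\partial_yf,\qquad Pf=yf-b_i\,\partial_xf .$$
Using $b_k=0$, we find $[P,Q]f=(ib_i-(i+2)b_{i+1})f$. This equals $cf$ for $i\ge1$, and $c(1-m)f$ for $i=0$. We thus get a point of $\CM_m$. It is fixed, because the formulae are equivariant for the action of $\SL$ on $(x,y)$.

\smallskip
(1) Let $M_w$ be the span of the monomials $x^ay^{a'}$ with $a-a'=w$. Then $QM_w\subset M_{w+1}$, so $Q$ is nilpotent. We claim that $Q^{2w}:M_{-w}\to M_w$ is bijective for $w\ge0$. Its matrix counts weighted paths in the triangle $a,a'\ge0$, $a+a'<k$. A step $a\mapsto a+1$ has weight $1$, and the weight of a step $a'\mapsto a'-1$ is a positive multiple of $c$. Disjoint paths keep their order. By the Lindstr\"om--Gessel--Viennot lemma, the determinant is a power of $c$ times a sum of positive numbers, indexed by the families of disjoint paths. There is at least one family, given by the hooks
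$$(a,a+w)\to(a,a)\to(a+w,a).$$
This proves the claim. So the homogeneous Jordan chains are centred at $M_0$, and the number of those of length $2w+1$ is $\dim M_w-\dim M_{w+1}$. For $0\le w<k$, this is $1$ if $k-w$ is odd and $0$ otherwise.

\smallskip
(2) The differential of $T_d$ at $\pp_k$ is equivariant, so it is zero or onto. Let $D$ be the set of $d$ for which it is onto. By Lemma \ref{L:Generate}, and since the $\Sym^d\C^2$ are pairwise non isomorphic, $(T_d)_{d\in D}$ is a local biholomorphism. In particular
\begin{equation}\label{E:Count}
\sum_{d\in D}(d+1)=2m=k(k+1).
\end{equation}
Moreover, $d\in D$ if and only if the differential of $\tr Q^d$ is nonzero at $\pp_k$. As $Q^{2k-1}=0$, every $d\in D$ is at most $2k-1$.

The tangent space at $\pp_k$ is the cohomology of the equivariant complex
$$\End M\longrightarrow(\End M\otimes\C^2)\oplus M\oplus M^*\longrightarrow\End M$$
given by the infinitesimal action and by the differential of (\ref{E:Moment}). The first arrow is injective by freeness, and the second one, which is dual to it, is surjective. Let $m_+$ and $m_-$ be the dimensions of the even and odd parts of $M$. The subspace of the tangent space fixed by $-I\in\SL$ has dimension
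$$4m_+m_-+2m_+-2(m_+^2+m_-^2)=2\big(m_+-(m_+-m_-)^2\big).$$
This is zero, since $m_+=\lceil k/2\rceil^2$ and $|m_+-m_-|=\lceil k/2\rceil$. So every $d\in D$ is odd, and (\ref{E:Count}) forces $D=\{1,3,\dots,2k-1\}$.

\smallskip
(3) The Hamiltonian field of $\tr Q^{a+1}$ is nonzero at $\pp_k$ exactly when $a+1\in D$.
\end{proof}

\subsection{Permanent collisions}

\begin{prop}\label{P:Collision}
Let $g_0,\dots,g_{m-1}$ be holomorphic functions of $s$ on a disc. The vector field $Z+\sum_a g_a(s)Z_a$ on $\CM_m$ has an integral curve along which $Q$ is nilpotent if, and only if,
$$m=\frac{k(k+1)}2\qquad\text{and}\qquad g_0=g_2=\dots=g_{2k-2}=0$$
for some integer $k\ge1$. The only such curve is then the constant curve $\pp_k$.
\end{prop}

\begin{proof}
If the conditions hold, the field vanishes at $\pp_k$ by Proposition \ref{P:Fixed}. Conversely, let $\gamma(s)$ be an integral curve with $Q$ nilpotent. Fix $s_0$, and for $|\sigma|<1$ and small $\epsilon\ne0$ put
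$$\gamma_\epsilon(\sigma)=\delta_\epsilon\,\gamma(s_0+\epsilon^2\sigma).$$
This is an integral curve of
\begin{equation}\label{E:Rescaled}
Z+\sum_a\epsilon^{a+3}g_a(s_0+\epsilon^2\sigma)\,Z_a .
\end{equation}

{\bf Step 1: the limit.} The eigenvalues of $\epsilon^{-1}Q$ are zero and those of $\epsilon P$ tend to zero with $\epsilon$. Since $\Upsilon$ is finite, $\gamma_\epsilon(\sigma)$ stays bounded, so it extends holomorphically to $\epsilon=0$. The limit curve lies in the finite set $\Upsilon^{-1}(0)$, and is therefore a point $\pp$. The torus preserves this finite set, so it fixes $\pp$. Setting $\epsilon=0$ in (\ref{E:Rescaled}) gives $Z(\pp)=0$. Thus $\pp$ is fixed by a Borel subgroup. Its orbit is an image of $\P^1$ in an affine variety, hence a point. By Proposition \ref{P:Fixed}, $m=k(k+1)/2$ and $\pp=\pp_k$, for every choice of $s_0$.

\smallskip
{\bf Step 2: the first term of the expansion.} Give the monomial $\alpha^i\beta^j$ the weight $j-i$, and decompose $T(\gamma(s))=\sum_w\xi_w(s)$ by weight. Then
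\begin{equation}\label{E:Expansion}
T(\gamma_\epsilon(\sigma))=\sum_w\epsilon^w\,\xi_w(s_0+\epsilon^2\sigma).
\end{equation}
This tends to $0$ for every $s_0$, so $\xi_w\equiv0$ for $w\le0$. Put $\zeta_a=(Z_aT)(\pp_k)$. Since $Z_a$ commutes with $Z_1$ and $Z_1(\pp_k)=0$, we have $\beta\partial_\alpha\zeta_a=0$. So the components of $\zeta_a$ are multiples of powers of $\beta$.

Suppose that some $\xi_w$ or some $g_a\zeta_a$ is not identically zero. Let $\nu\ge1$ be the least integer such that $\xi_\nu\not\equiv0$ or $g_{\nu-3}\,\zeta_{\nu-3}\not\equiv0$, where terms with an index out of range are zero. As $T$ is a chart at $\pp_k$, we get $(Z_aT)(\gamma_\epsilon)=\zeta_a+O(\epsilon^\nu)$. The $\sigma$-derivative of (\ref{E:Expansion}) is $O(\epsilon^{\nu+2})$. Computing it with (\ref{E:Rescaled}) and taking the coefficient of $\epsilon^\nu$, we obtain
$$\alpha\partial_\beta\,\xi_\nu(s_0)+g_{\nu-3}(s_0)\,\zeta_{\nu-3}=0\qquad\text{for every }s_0 .$$
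The first term is divisible by $\alpha$ and the second one does not involve $\alpha$. So both vanish. But $\alpha\partial_\beta$ is injective in positive weight, so $\xi_\nu\equiv0$. This contradicts the choice of $\nu$.

Hence all $g_a\zeta_a$ vanish, which gives $g_0=g_2=\dots=g_{2k-2}=0$ by Proposition \ref{P:Fixed}. Also $T\circ\gamma\equiv0$. So $\gamma_\epsilon(0)=\pp_k$ for small $\epsilon$, that is, $\gamma(s_0)=\pp_k$.
\end{proof}

\section{Lam\'e connections}

From now on $c=\vartheta/2$, and the residue of a Lam\'e connection is written $R=cI-uv$.

\subsection{Semistability}\label{SS:Semistable}
Given a proper invariant subbundle, the residue equals $cI$ either on the subbundle or on the quotient. Taking its degree, we get $rc\in\Z$ for some $0<r<n$. So all Lam\'e connections with $\vartheta\notin\Q$ are irreducible.

For a bundle $E$, let $E^{>0}\subset E^{\ge0}$ be the steps of the Harder--Narasimhan filtration formed by the positive and by the nonnegative slopes. Put $E^0=E^{\ge0}/E^{>0}$ and $E^{<0}=E/E^{\ge0}$.

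\begin{lem}\label{L:Semistable}
If the bundle $E$ of a Lam\'e connection is unstable, then it has a $\nabla$-invariant subbundle of positive degree.
\end{lem}

\begin{proof}
Both $E^{>0}$ and $E^{\ge0}$ have positive degree. If $R$ preserves the fibre at $o$ of one of them, then its second fundamental form has no pole. It vanishes by comparison of slopes, and we are done.

Otherwise $v$ is nonzero on the fibre of $E^{>0}$, and $u$ is not in the fibre of $E^{\ge0}$. The $\OO$-linear map $\psi:E^{>0}\to E^{<0}\otimes\OO([o])$ induced by $\nabla$ then has a residue of rank one. Its image is a nonzero quotient of $E^{>0}$, so it has degree at least $1$. Let $K\subset E^{>0}$ be the subsheaf of sections whose value at $o$ is killed by $v$. It has colength one, so $\psi(K)$ is nonzero of degree at least $0$. But $\psi(K)\subset E^{<0}$, whose slopes are all negative. This is a contradiction.
\end{proof}

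\subsection{The isomonodromy flow near a collision}
Let $c\ne0$. By section \ref{S:Construction}, a point $(Q,P)$ of $\CM_n$ with $Q$ admissible defines a semistable Lam\'e connection, and all of them arise in this way. Equation (\ref{E:Matrix}) is invariant under conjugation, and it preserves the conjugacy class of the residue. It therefore defines a time dependent holomorphic vector field on the admissible part of $\CM_n$, which we call the {\bf isomonodromy field}.

Fix $\tau_0$ and complex numbers $q_1,\dots,q_l$ which are distinct in $X_{\tau_0}$. Consider the open subset of $\CM_n$ where $Q$ has $m_j$ eigenvalues in a small disc around $q_j$. There, $Q=\bigoplus Q_j$. If $P_j$ denotes the corresponding diagonal block of $P$, then $(Q_j,P_j)\in\CM_{m_j}$. As in \cite{Wilson}, this identifies our open set with an open subset of $\prod_j\CM_{m_j}$. Indeed, given quadruples $(Q_j,P_j,u_j,v_j)$, we put $u=(u_j)$ and $v=(v_j)$, and then (\ref{E:Moment}) determines the other blocks of $P$.

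Let $h(x)=\wp'(x)+2/x^3$. This function is odd and holomorphic at $0$.

\begin{prop}\label{P:Flow}
For $\tau$ near $\tau_0$, the isomonodromy field on this open subset of $\prod_j\CM_{m_j}$ is induced by
\begin{equation}\label{E:Blocks}
\dot Q_j=P_j,\qquad\dot P_j=f_j(Q_j),
\end{equation}
where $f_j(x)=c^2\tr h(x-Q_j)+c^2\sum_{i\ne j}\tr\wp'(x-Q_i)$.
\end{prop}

Matrix equations of this kind are used in \cite{BCR} for other Calogero--Painlev\'e systems.

\begin{proof}
The system (\ref{E:Blocks}) is invariant under conjugation and preserves each $[P_j,Q_j]$. So it also defines a holomorphic vector field. It is enough to compare the two fields on the dense set where $Q$ has simple eigenvalues $x_a$, in the coordinates $(x_a,P_{aa})$. There $R_{aa}=0$, so $u_av_a=c$ and $R_{ab}R_{ba}=c^2$ for $a\ne b$. By (\ref{E:Spin}), the isomonodromy field is
$$\dot x_a=P_{aa},\qquad\ddot x_a=c^2\sum_{b\ne a}\wp'(x_a-x_b).$$
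For (\ref{E:Blocks}), the perturbation formulae for a simple eigenvalue $x_a$ of $Q_j$ give $\dot x_a=P_{aa}$ and
$$\ddot x_a=f_j(x_a)+2\sum_b\frac{P_{ab}P_{ba}}{x_a-x_b}=f_j(x_a)-\sum_b\frac{2c^2}{(x_a-x_b)^3},$$
where $b$ runs over the other eigenvalues of $Q_j$. The two expressions agree.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}

If some $E_\tau$ is unstable, Lemma \ref{L:Semistable} gives an invariant subbundle of positive degree. This subbundle extends along the deformation (section \ref{S:Flat}). So all $E_\tau$ are unstable and the connection is reducible. If all $E_\tau$ are semistable, Proposition \ref{P:Matrix} shows that $\lambda(E_\tau)$ is locally the spectrum of a holomorphic matrix. This proves part (1).

Let now $q_j$ and $m_j$ be as in part (2), and fix $\tau_0\in\Delta$. By Propositions \ref{P:Matrix} and \ref{P:Flow}, the deformations with Tu invariant $\sum m_j[q_j]$ near $\tau_0$ are those defined by the integral curves of (\ref{E:Blocks}) along which every $Q_j-q_jI$ is nilpotent. On any curve with this nilpotency property we have
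$$f_j(q_j+x)-\ddot q_j=-\ddot q_j+c^2m_j\,h(x)+c^2\sum_{i\ne j}m_i\,\wp'(x+q_j-q_i).$$
Write this function as $\sum_a g_{j,a}(s)x^a$. It depends only on the given $q_i$ and $m_i$. So such a curve solves (\ref{E:Blocks}) if, and only if, each pair
$$(Q_j-q_jI,\ P_j-\dot q_jI)\in\CM_{m_j}$$
is an integral curve of $Z+\sum_{a<m_j}g_{j,a}Z_a$. Since $h$ is odd,
$$g_{j,0}=c^2\sum_{i\ne j}m_i\,\wp'(q_j-q_i)-\ddot q_j,\qquad
g_{j,2a}=\frac{c^2}{(2a)!}\sum_{i\ne j}m_i\,\wp^{(2a+1)}(q_j-q_i)$$
for $a\ge1$. By Proposition \ref{P:Collision}, the required curves exist exactly when (\ref{E:Tri}), (\ref{E:Newton}) and (\ref{E:Locus}) hold near $\tau_0$. Both these identities and the equality $\lambda(E_\tau)=\sum m_j[q_j]$ extend to $\Delta$ by analytic continuation. This proves part (2).

Proposition \ref{P:Collision} also shows that the pair above equals $\pp_{k_j}$. This determines the point of $\CM_n$ at time $\tau_0$, hence the connection and its deformation. The Jordan type in Proposition \ref{P:Fixed} gives $E_{\tau_0}\simeq\bigoplus L_{q_j}\otimes U_{k_j}$. As $\tau_0$ is arbitrary, part (3) follows.\qed

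\begin{proof}[Proof of Corollary \ref{C:PVI}]
Apply Theorem \ref{T:Main} to the divisor $[q]+[-q]+\sum m_i[\omega_i]$, with $m_i=k_i(k_i+1)/2$. The half-periods are affine functions of $\tau$, and the divisor is symmetric about each of them. So (\ref{E:Newton}) and (\ref{E:Locus}) hold at the $\omega_i$ by parity. The conditions at $q$ and $-q$ are equivalent. Since $8\wp'(2q)=\sum_i\wp'(q-\omega_i)$, they read
$$\ddot q=\frac{\vartheta^2}{4}\sum_i\Big(\frac18+m_i\Big)\wp'(q-\omega_i)=\sum_i\frac{\kappa_i^2}{2}\,\wp'(q-\omega_i).$$
This is the elliptic form of the Painlev\'e VI equation with parameters $\kappa_i$ \cite{Manin}.
\end{proof}

\begin{remark}\label{R:Zero}
For $\vartheta=0$, part (1) of Theorem \ref{T:Main} holds with the same proof. The commutator $[P,Q]$ has rank at most one, so $Q$ and $P$ are simultaneously triangularizable \cite{Laffey}. A semistable Lam\'e connection is then an iterated extension of regular connections of rank one, and so is its deformation. By (\ref{E:Spin}) with $n=1$, the points of the Tu invariant are affine functions of $\tau$, as in Picard's solution. Direct sums realize every such family.
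\end{remark}

\section{Proof of Theorem \ref{T:Sharp}}

\subsection{No second order equation}
Let $R$ belong to a class which is not of Lam\'e type, and let $b\in\C$. We look for a basis in which $R$ has zero diagonal, $R_{21}=1$ and $R_{12}=b$.

If the minimal polynomial of $R$ has degree at least $3$, choose $e_1$ such that $e_1,Re_1,R^2e_1$ are independent, and put $e_2=Re_1$. Otherwise, the rational canonical form of $R$ has at least two blocks of size $2$, and we choose $e_1,e_2$ such that $e_1,e_2,Re_1,Re_2$ are independent. In both cases the plane $\langle e_1,e_2\rangle$ has a complement containing $Re_1-e_2$ and $Re_2-be_1$. The upper left block of $R$ is then $\left(\begin{smallmatrix}0&b\\1&0\end{smallmatrix}\right)$. The lower right block has trace zero, so it has zero diagonal in a suitable basis of the complement.

Take $Q=\mathrm{diag}(x_1,\dots,x_n)$, with the $x_a$ distinct in $X_{\tau_0}$, and take $P$ with zero diagonal such that $[P,Q]=R$. By (\ref{E:Spin}), the deformation has $\dot x_a=0$ at $\tau_0$, and
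$$\ddot x_1=b\,\wp'(x_1-x_2)+\sum_{a\ge3}R_{1a}R_{a1}\,\wp'(x_1-x_a).$$
The matrices obtained for $b=0$ and $b=1$ give different values of $\ddot x_1$ when $x_2$ is close enough to $x_1$. This proves part (1).

\subsection{Rank at most five}
Suppose that part (2) fails. Then every $E_\tau$ is unstable, and over some disc the Harder--Narasimhan filtrations come from subbundles on the universal curve $\boldsymbol X$ (section \ref{S:Flat}). Let $S$ be the restriction to $X_\tau$ of the bundle of $1$-forms on $\boldsymbol X$ with a logarithmic pole along the zero section. It is an extension
$$0\to\OO\,d\tau\to S\to\OO([o])\,dz\to0 .$$
A splitting would lift $dz$ to a section $dz+f(z)\,d\tau$ with $f$ entire, $f(z+1)=f(z)$ and $f(z+\tau)=f(z)-1$. There is no such function. So every line subbundle of $S$ has degree at most $0$, and $S$ is stable of slope $1/2$.

Let $F$ be a proper step of the filtration of $E=E_\tau$. The flat connection gives a map $F\to(E/F)\otimes S$, which is nonzero by irreducibility. Hence {\it consecutive slopes of $E$ differ by at most $1/2$}.

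Let $r_+$ and $r_-$ be the ranks of $E^{>0}$ and $E^{<0}$. The positive slopes are at least $1/r_+$, the negative ones are at most $-1/r_-$, and
\begin{equation}\label{E:Gap}
\frac1{r_+}+\frac1{r_-}\ge\frac45>\frac12 .
\end{equation}
So $E^0\ne0$, and then $r_+\ge2$ and $r_-\ge2$. It follows that $n=5$ and that $E^0$ is a line bundle.

By (\ref{E:Gap}), the map $E^{>0}\to E^{<0}\otimes S$ vanishes on every fibre. The connection therefore induces nonzero maps
$$\psi_1:E^{>0}\to E^0\otimes S,\qquad\psi_2:E^0\to E^{<0}\otimes S,$$
and flatness gives $\psi_2\wedge\psi_1=0$. In local frames, $\psi_1$ is a row and $\psi_2$ is a column of $1$-forms. So all entries of $\psi_1$ are proportional to a nonzero entry of $\psi_2$. Hence $\psi_1$ takes its values in $E^0\otimes N$ for a line subbundle $N\subset S$. This line bundle has degree at most $0$, so $\psi_1=0$, a contradiction.

\subsection{Permanently unstable deformations}
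Let $n=2r$ with $r\ge3$, and choose $a,b\in\C$ such that $1,a,b$ are linearly independent over $\Q$. Take a hypergeometric logarithmic connection of rank $2$ on a bundle $H$ over $\P^1$, whose residues at $0$, $1$ and $\infty$ have eigenvalues
$$\{a,-a\},\qquad\{0,-\tfrac12\},\qquad\{b-\tfrac14,-b-\tfrac14\}.$$
Its projective monodromy is irreducible, infinite and not dihedral, hence Zariski dense in $\mathrm{PGL}(2,\C)$. The bundle $H$ has degree $-1$, so it has a nonzero section.

We now work on the total space of the Legendre family $X'_t:\{y^2=x(x-1)(x-t)\}$, for $t$ in a disc. Each operation below produces a flat logarithmic connection on the total space, hence an isomonodromic family.

\smallskip
{\bf Step 1.} Pull back the connection by the function $x$. At $\omega_1$, the residue has eigenvalues $0$ and $-1$ and the monodromy is trivial. Enlarging $x^*H$ by one elementary transformation removes this pole. We get a connection with poles at $\omega_0$ and $\omega_\infty$, on a bundle $H'$ which has degree $-1$ and a nonzero section on each fibre.

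\smallskip
{\bf Step 2.} The bundle $\Sym^{r-1}H'\otimes\OO([\omega_\infty])$ carries a logarithmic connection with the same poles. It contains $\OO([\omega_\infty])$ and has degree $-r(r-3)/2$. Enlarge it by $r(r-3)/2$ elementary transformations along eigenlines of the residue at $\omega_\infty$. We get a connection on a bundle $E'$ of rank $r$ and degree zero which contains $\OO([\omega_\infty])$. Its monodromy is irreducible, by Zariski density.

\smallskip
{\bf Step 3.} Let $\pi:X'_t\to X'_t/\langle\omega_0\rangle$ be the isogeny of degree $2$, and put $E=\pi_*E'$. This bundle has rank $n$ and degree zero, and its connection has a single pole, at the origin. The deck transformation exchanges $\omega_0$ and $\omega_\infty$, where the local monodromies of $E'$ have different eigenvalues. So the induced representation is irreducible, by Mackey's criterion.

\smallskip
For every $t$, the bundle $E$ contains $\pi_*\OO([\omega_\infty])$, which has degree $1$. The modulus of the quotient curve varies with $t$. Thus $E_\tau$ is unstable on an open subset of $\HH$, hence everywhere. Finally, the trace of the connection is regular, so a twist by a regular connection of rank one makes it trace free. This proves part (3).\qed

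\section{Flat logarithmic connections}\label{S:Flat}

We collect the standard facts used above.

\subsection{Isomonodromic deformations}
Let $\boldsymbol X=(\C\times\HH)/\Z^2$ be the universal curve. A logarithmic connection on $\boldsymbol X$ with pole along the zero section is locally $d-A\,dz/z-B\,d\tau$, with $A$ and $B$ holomorphic. If it is flat, integration in $\tau$ gives a frame in which $B=0$ and $A$ depends only on $z$. The complement of the zero section is topologically the product of a punctured torus by $\HH$.

It follows that restriction to a fibre is an equivalence between flat logarithmic connections on $\boldsymbol X$ and logarithmic connections on $(X_{\tau_0},o)$. The same holds over any disc containing $\tau_0$. Invariant subbundles of the fibre extend to invariant subbundles, and the conjugacy class of the residue is constant. See \cite{Deligne,Heu}. With our sign convention, the degree of a bundle with a logarithmic connection on a compact curve is the sum of the traces of the residues.

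\subsection{Stability}
The {\bf second fundamental form} of a subbundle $F\subset E$ is the $\OO$-linear map induced by $\nabla$ from $F$ to logarithmic $1$-forms with values in $E/F$. It vanishes exactly when $F$ is invariant.

On a complex curve, a tensor product of semistable bundles is semistable. A map $F\to F'$ is zero when all Harder--Narasimhan slopes of $F$ exceed those of $F'$. In a holomorphic family of bundles over $\HH$, the unstable locus is a closed analytic subset, so it is discrete or equal to $\HH$. Over a suitable disc, the Harder--Narasimhan filtrations of the fibres come from a filtration by subbundles. See \cite{HL}, and \cite{LL} for isomonodromic families.

\end{document}
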